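\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Product Formula for the Diagonal on the Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the Saneblidze--Umble diagonal. We show that its value on the
$n$-dimensional associahedron is obtained by multiplying $n$ linear forms in
anticommuting operators and discarding the pairs of faces that share a bracket.
This gives a short, self-contained proof that $\Delta$, with its original
signs, is a chain map over the integers.
\end{abstract}
\maketitle

\section{Introduction}

Let $K_{n+2}$ be the $n$-dimensional associahedron and let $T$ be its top cell.
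Saneblidze and Umble \cite{SU} defined a diagonal $\Delta$ on the cellular
chains of $K_{n+2}$ as a signed sum over the solutions of a system of
inequalities; their main theorem states that $\Delta$ is a chain map. Here we
derive that theorem from the formula
\[
\Delta T=(-1)^{\binom{n+1}{2}}\,\pi\,\theta_1\cdots\theta_n(T\otimes T).
\]
The operator $\theta_i$ inserts, in all possible ways, a bracket ending at the
letter $i$ in the left factor or a bracket beginning at $i$ in the right factor,
and $\pi$ discards the pairs of faces that share a bracket. The boundary
operator is $\theta_1+\cdots+\theta_n$ plus a remainder. Since the $\theta_i$
anticommute and square to zero, their sum annihilates their product, and one
short lemma disposes of the remainder. The contribution of each facet is read
off by splitting the product in two. We assume only the standard cell structure
and boundary of $K_{n+2}$.

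The proof in \cite{SU} pairs off terms by means of four transfer operations, a
selection algorithm and a case analysis. Later constructions pass through the
permutahedra \cite{SU2}, a cubical subdivision (Markl and Shnider \cite{MS}), a
triangulation (Loday \cite{Loday}), or fiber polytopes (Masuda, Thomas, Tonks
and Vallette \cite{MTTV}, with signs by Laplante-Anfossi and Mazuir \cite{LM});
the agreement of the resulting terms is a separate theorem \cite{SU3}. The
present proof uses no auxiliary complex, no convex realization and no Tamari
order, and it applies directly to the signed formula of \cite{SU}. Three
ingredients have precedents. Treating brackets as anticommuting symbols is the
orientation calculus of \cite{MS}; the product is modeled on Serre's diagonal on
the cube \cite{Serre}; and Lemma \ref{spiral} is close in spirit to the
arguments of Fang, Fusy and Nadeau \cite{FFN} on meandering diagrams. We have
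not found the product formula in the literature.

\section{The Associahedra and Their Chains}

Consider the word $W=[0,n+1]$ with letters $0,1,\ldots,n+1$. A \emph{bracket} is
an interval $[a,b]\neq W$ of letters with $a<b$. Two brackets \emph{cross} if
they intersect and neither contains the other; in particular, $[a,c]$ and
$[c,b]$ cross. The faces of Stasheff's associahedron $K_{n+2}$ \cite{Stasheff}
are the sets $F$ of pairwise non-crossing brackets. The codimension of $F$ is
its cardinality, and the top cell $T=T_{n+2}$ is the empty set.

The facet $\{[i,i+\ell]\}$ is the product $K_{\ell+1}\times K_{n-\ell+2}$. The
first factor belongs to the \emph{inner word} $[i,i+\ell]$ and the second to the
\emph{outer word}, in which $[i,i+\ell]$ is collapsed to one letter. Denote this
facet, with its product orientation, by $d_{(i,\ell)}T$. As in \cite{SU}, the
boundary on the integral cellular chains $C=C_*(K_{n+2})$ is given by
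\begin{equation}\label{bd}
\partial T=\sum(-1)^{(i+1)\ell}\,d_{(i,\ell)}T
\end{equation}
and by the Leibniz rule on products. The Koszul sign rule is in force throughout,
also when the factors of a product cell are reordered.

A composition $d_{(i_m,\ell_m)}\cdots d_{(i_1,\ell_1)}T$ describes a face in $m$
steps. Initially each letter is a \emph{block}. At step $k$, number the blocks
from the left starting with $0$, and merge blocks $i_k,\ldots,i_k+\ell_k$ into
one block $I_k$. The result is the face $\{I_1,\ldots,I_m\}$, oriented as
\[
K_{\ell_1+1}\times\cdots\times K_{\ell_m+1}\times K_{n+2-\ell_{(m)}},
\qquad\text{where }\ell_{(k)}=\ell_1+\cdots+\ell_k .
\]
Every listing of the brackets of a face in which each bracket precedes those
containing it comes from exactly one composition.

Write $\partial=\sum_I\partial_I$, where $\partial_IF$ is the term of $\partial F$
supported on $F\cup\{I\}$. Thus $\partial_IF=0$ if $I$ belongs to $F$ or crosses
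a bracket of $F$, and $\partial_IF=\pm(F\cup\{I\})$ otherwise. Clearly
$\partial_I^2=0$, and $\partial^2=0$ gives
$\partial_I\partial_J=-\partial_J\partial_I$. For a composition as above,
\begin{equation}\label{comp}
\partial_{I_1}\cdots\partial_{I_m}T
=(-1)^{\sum_k(i_k+1+m-k)\ell_k}\;d_{(i_m,\ell_m)}\cdots d_{(i_1,\ell_1)}T .
\end{equation}
Indeed, inserting $I_k$ after $I_1,\ldots,I_{k-1}$ contributes
$(i_k+1)\ell_k+\sum_{j<k}(\ell_j-1)$ to the exponent, and reversing the order of
the $m$ operators contributes $\binom m2$.

\section{The Diagonal $\Delta$ on $C_*(K_{n+2})$}

We first recall the definition from \cite{SU}.

\begin{definition}\label{SUdef}
The \underline{Saneblidze--Umble diagonal} is given on the top cell by
\begin{equation}\label{SU}
\Delta T=\sum_{p+q=n}(-1)^{\epsilon}\,
d_{(i'_q,\ell'_q)}\cdots d_{(i'_1,\ell'_1)}T\otimes
d_{(i_p,\ell_p)}\cdots d_{(i_1,\ell_1)}T,
\end{equation}
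where $\epsilon=\sum_{k=1}^q i'_k(\ell'_k+1)+\sum_{j=1}^p(i_j+j+p+1)\ell_j$. The
sum is over all indices that satisfy, for $1\le j\le p$ and $1\le k\le q$,
\begin{enumerate}
\item $1\le i_j<i_{j-1}\le n+1$;
\item $1\le\ell_j\le n+1-i_j-\ell_{(j-1)}$;
\item $0\le i'_k\le\min\bigl(\{i_{t_k}-\ell'_{(o'(t_k))}\}\cup
      \{i'_r\mid o'(t_k)<r<k\}\bigr)$;
\item $1\le\ell'_k=\epsilon_k-i'_k-\ell'_{(k-1)}$.
\end{enumerate}
Here $\epsilon_1<\cdots<\epsilon_q$ are the elements of
$\{1,\ldots,n\}\setminus\{i_1,\ldots,i_p\}$, one sets $\epsilon_0=i_{p+1}=0$ and
$i_0=\ell_{(p+1)}=n+1$, and
\begin{gather*}
o(k)=\max\{r\mid i_r\ge\epsilon_k\},\qquad
o'(j)=\max\{r\mid\epsilon_r\le i_j\},\\
t_k=\min\{r\mid i_r+\ell_{(r)}-\ell_{(o(k))}>\epsilon_k>i_r\}.
\end{gather*}
On a proper face, which is a product of smaller associahedra, $\Delta$ is the
product of the diagonals of the factors.
\end{definition}

Explicitly, let $\iota:C'\otimes C''\to C$ be the inclusion of a facet, where
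$C'$ and $C''$ are the complexes of the inner and outer words, and let $\tau$ be
the graded transposition. The last clause of the definition says that
\begin{equation}\label{mult}
\Delta\iota=\mu(\Delta\otimes\Delta),\qquad\text{where }
\mu=(\iota\otimes\iota)(1\otimes\tau\otimes1).
\end{equation}

On $C\otimes C$ define $x_I=\partial_I\otimes1$ and $y_I=1\otimes\partial_I$, and
abbreviate the subscript $[a,b]$ to $ab$. These operators anticommute and square
to zero, hence so do their linear combinations. For $1\le i\le n$ and for an
interval $[a,b]$, put
\[
\theta_i=\sum_{c<i}x_{ci}+\sum_{c>i}y_{ic},\qquad
\Theta=\theta_1\cdots\theta_n,\qquad
\rho_{[a,b]}=\sum_{a<c<b}(x_{cb}+y_{ac}).
\]
Sorting the $x_I$ by right ends and the $y_I$ by left ends, we see that the
boundary of $C\otimes C$ is
\begin{equation}\label{split}
\partial=\sum_I(x_I+y_I)=\theta_1+\cdots+\theta_n+\rho_W .
\end{equation}
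Let $\pi$ and $\pi_I$ be the coordinate projections of $C\otimes C$ that retain
the pairs $F\otimes G$ with $F\cap G=\varnothing$ and $F\cap G=\{I\}$,
respectively.

\begin{proposition}\label{product}
For all $n\ge0$ we have $\Delta T=(-1)^{\binom{n+1}{2}}\pi\Theta(T\otimes T)$.
\end{proposition}

\begin{example}
For the pentagon $K_4$,
\[
\Theta=(x_{01}+y_{12}+y_{13})(x_{02}+x_{12}+y_{23}).
\]
The monomials $x_{01}x_{12}$ and $y_{12}y_{23}$ vanish because their brackets
cross, and $\pi$ discards $y_{12}x_{12}$. The other six give, in order,
\begin{align*}
\Delta T_4=\bigl(&d_{(0,1)}d_{(0,1)}\otimes1-d_{(0,1)}\otimes d_{(2,1)}
+d_{(0,2)}\otimes d_{(1,1)}\\
&+d_{(0,2)}\otimes d_{(1,2)}+d_{(1,1)}\otimes d_{(1,2)}
+1\otimes d_{(1,1)}d_{(2,1)}\bigr)(T_4\otimes T_4).
\end{align*}
\end{example}

In Section \ref{proofs} we establish Proposition \ref{product} and deduce the
main theorem of \cite{SU}.

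\begin{theorem}[Saneblidze--Umble]\label{main}
The diagonal of Definition \ref{SUdef} satisfies $\partial\Delta=\Delta\partial$
on $C_*(K_{n+2})$ for every $n\ge0$.
\end{theorem}

The facet inclusions are the compositions of the operad
$\mathcal A_\infty=\{C_*(K_n)\}_{n\ge2}$, so Theorem \ref{main} and
\eqref{mult} yield:

\begin{corollary}\label{operad}
$\Delta:\mathcal A_\infty\to\mathcal A_\infty\otimes\mathcal A_\infty$ is a map
of differential graded operads.
\end{corollary}

\section{A proof of Theorem \ref{main}}\label{proofs}

All of the combinatorics rests on the following notion.

\begin{definition}
A pair of faces $(F,G)$ \underline{marks} the right end of each bracket of $F$
and the left end of each bracket of $G$. The pair is \underline{balanced} if it
marks each of the letters $1,\ldots,n$ exactly once and marks no other letter.
\end{definition}

\begin{lemma}\label{spiral}
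Let $a<c<b$ and let $(F,G)$ mark every letter strictly between $a$ and $b$.
Suppose that either
\begin{enumerate}
\item[(i)] $[a,b]\in G\cup\{W\}$ and $[c,b]\in F$, or
\item[(ii)] $[a,b]\in F\cup\{W\}$ and $[a,c]\in G$.
\end{enumerate}
Then $F$ and $G$ share a bracket properly contained in $[a,b]$.
\end{lemma}

\begin{proof}
We use induction on $b-a$. The two cases are mirror images, so assume (i). Since
$c$ begins a bracket of $F$, it cannot end one. But $c$ is marked, so it begins
a bracket $[c,f]\in G$, and $f\le b$ because $[c,f]$ does not cross $[a,b]$. If
$f=b$ we are done. Otherwise (ii) holds for the letters $c<f<b$, and the
induction hypothesis applies.
\end{proof}

The next lemma serves only to translate Definition \ref{SUdef} into brackets.

\begin{lemma}\label{translate}
The terms $F\otimes G$ of \eqref{SU} are the balanced pairs with
$F\cap G=\varnothing$, each occurring once.
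\end{lemma}

\begin{proof}
Conditions (1) and (2) say that the right-hand composition is defined and creates
brackets $J_1,\ldots,J_p$ with left ends $n\ge i_1>\cdots>i_p\ge1$; indeed,
before step $j$ the letters $0,\ldots,i_j$ are still single blocks. Likewise,
(4) and $i'_k\ge0$ say that the left-hand composition is defined and creates
brackets $I_1,\ldots,I_q$ with right ends $\epsilon_1<\cdots<\epsilon_q$; indeed,
before step $k$ the letter $\epsilon_k$ is a single block, with number
$\epsilon_k-\ell'_{(k-1)}$. For any balanced pair these two orderings list inner
brackets first. Hence the conditions considered so far produce every balanced
pair exactly once.

It remains to interpret the upper bound in (3). Fix $k$ and write $I_k=[a,e]$,
so that $e=\epsilon_k$. Put $J_{p+1}=W$, in agreement with $i_{p+1}=0$ and
$\ell_{(p+1)}=n+1$. The bracket $J_r$ begins to the right of $e$ if $r\le o(k)$,
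and to the left of $e$ otherwise. Suppose that $r>o(k)$ and that none of
$J_{o(k)+1},\ldots,J_{r-1}$ reaches past $e$. Before step $r$, the letter $e$ is
then the last letter of block number $e-\ell_{(r-1)}+\ell_{(o(k))}$, so $J_r$
reaches past $e$ exactly when $i_r+\ell_{(r)}-\ell_{(o(k))}>e$. Therefore
\[
J_{t_k}=[c,f]\text{ is the member of }G\cup\{W\}\text{ with }c<e<f
\text{ and }c\text{ maximal.}
\]
Now follow the letter $c=i_{t_k}$ through the left-hand composition. The first
$o'(t_k)$ steps take place to its left and leave it in block number
$c-\ell'_{(o'(t_k))}$. Each later step $r$ creates a bracket ending to the right
of $c$, and so replaces this number by its minimum with $i'_r$. Thus the upper
bound in (3) is the number of the block containing $c$ before step $k$, and (3)
says that $a\le c$.

If $[a,e]\in G$, then $[c,f]$ contains $[a,e]$, since the two do not cross, and
it has a different left end. So $c<a$ and (3) fails. Conversely, let $c<a$. Then
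$1\le a\le n$, so $a$ is marked. As $a$ cannot end a bracket of $F$, it begins a
bracket $[a,b]\in G$, and $b\le e$ by the maximality of $c$. Either $b=e$ or
Lemma \ref{spiral}(ii) applies, and in both cases $F\cap G\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
The non-zero monomials in the expansion of $\Theta(T\otimes T)$ correspond
bijectively to the balanced pairs, so by Lemma \ref{translate} only the signs
need checking. In the notation of that proof, the monomial of $(F,G)$ is
\[
(-1)^{\sum_k(\epsilon_k-k)+\binom p2}\,
x_{I_1}\cdots x_{I_q}\,y_{J_1}\cdots y_{J_p},
\]
since the exponent counts the inversions of
$(\epsilon_1,\ldots,\epsilon_q,i_1,\ldots,i_p)$. Apply it to $T\otimes T$. Moving
the $y$'s past the first $T$ adds $np$ to the exponent. By (4) we have
$\sum_k(1+q-k)\ell'_k=\sum_k\ell'_{(k)}=\sum_k(\epsilon_k-i'_k)$, so the two
applications of \eqref{comp} add $\epsilon+\sum_k\epsilon_k$ modulo $2$. As
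$np\equiv p(q+1)$, the total is congruent to
\[
\epsilon+\binom{q+1}2+\binom p2+p(q+1)=\epsilon+\binom{n+1}2 .\qedhere
\]
\end{proof}

Given a bracket $I=[a,b]$, put $\ell=b-a$ and $E=d_{(a,\ell)}T$, and let
\[
L=\theta_1\cdots\theta_{a-1},\qquad M=\theta_{a+1}\cdots\theta_{b-1},\qquad
R=\theta_{b+1}\cdots\theta_n,
\]
empty products being $1$. Set $N=R$ if $a=0$, $N=L$ if $b=n+1$, and
$N=L(\theta_a+\theta_b)R$ otherwise.

\begin{lemma}\label{facet}
$\Delta E=(-1)^{\binom n2}\,\pi_IMN(E\otimes E)$.
\end{lemma}

\begin{proof}
Write $E=\iota(T'\otimes T'')$, where $T'$ and $T''$ are the top cells of the
inner and outer words, of dimensions $n'=\ell-1$ and $n''=n-\ell$. Apply
\eqref{mult}, and Proposition \ref{product} to $T'$ and $T''$. The chain map
$\mu$ sends basis elements bijectively, up to sign, to the pairs that share $I$.
It therefore carries $\pi\otimes\pi$ to $\pi_I$ and, by comparison of
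coefficients in $\mu\partial=\partial\mu$, it carries the operators $x_J$ and
$y_J$ of either word to those of the corresponding brackets of $W$.

On pairs that share $I$, the operators $x_J$ and $y_J$ vanish if $J$ equals or
crosses $I$. So the product $\Theta$ of the inner word becomes $M$. That of the
outer word becomes $R$ if $a=0$ and $L$ if $b=n+1$. Otherwise it becomes
$L\theta R$, where the collapsed letter contributes
\[
\theta=\sum_{c<a}x_{cb}+\sum_{c>b}y_{ac},
\]
which acts on these pairs as $\theta_a+\theta_b-\rho_I$. By Lemma \ref{spiral},
every pair occurring in $ML\rho_IR(E\otimes E)$ shares a second bracket and is
killed by $\pi_I$; hence $\rho_I$ may be omitted. Finally, $T'\otimes T'$ has
even degree and $\mu(T'\otimes T'\otimes T''\otimes T'')=(-1)^{n'n''}E\otimes E$,
so the exponent of the sign is
$\binom{n'+1}2+\binom{n''+1}2+n'n''=\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
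The case $n=0$ is trivial. By \eqref{mult} and induction on $n$, the map $\Delta$
commutes with $\partial$ on proper faces, so we need only show that
$\partial\Delta T=\sum_I\Delta\partial_IT$. The pairs in $\Delta T$ share no
bracket, so those in $\partial\Delta T$ share at most one. It thus suffices to
prove that $\pi\partial\Delta T=0$ and that
$\pi_I\partial\Delta T=\Delta\partial_IT$ for each $I$.

\underline{\textit{Case I.}} \emph{No shared bracket.} Since $\partial$ removes
no brackets, $\pi\partial\pi=\pi\partial$. Since $\theta_i\Theta=0$ for all $i$,
equation \eqref{split} gives
\[
\pi\partial\Delta T=\pm\,\pi\rho_W\Theta(T\otimes T),
\]
which vanishes by Lemma \ref{spiral} with $[a,b]=W$.

\underline{\textit{Case II.}} \emph{One shared bracket $I=[a,b]$.} The bracket
inserted by $\partial$ must be $I$. Moreover, $x_I+y_I$ kills the pairs that
share $I$ and preserves any other shared bracket. Hence
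\[
\pi_I\partial\pi=\pi_I(x_I+y_I)\pi=\pi_I(x_I+y_I).
\]
In $(x_I+y_I)\Theta(T\otimes T)$, only the monomials containing both $x_I$ and
$y_I$ survive $\pi_I$. Among the factors of $\Theta$, the operator $y_I$ occurs
only in $\theta_a$, and $x_I$ only in $\theta_b$. These monomials therefore add
up to
\[
x_I\,L\,y_I\,M\,\theta_b\,R+y_I\,L\,\theta_a\,M\,x_I\,R
=(-1)^{(a+1)\ell}MN\,x_Iy_I ;
\]
here reordering the two summands gives the exponents $(a-1)+(a-1)(\ell-1)$ and
$b+a(\ell-1)$, both congruent to $(a+1)\ell$. If $a=0$ the left side is to be
read as $y_IMx_IR$, and if $b=n+1$ as $x_ILy_IM$; the right side is unchanged.
Now $x_Iy_I(T\otimes T)=(-1)^nE\otimes E$ and
$\binom{n+1}2+n\equiv\binom n2\pmod 2$. Lemma \ref{facet} and \eqref{bd} give
\[
\pi_I\partial\Delta T=(-1)^{(a+1)\ell+\binom n2}\pi_IMN(E\otimes E)
=(-1)^{(a+1)\ell}\Delta E=\Delta\partial_IT.\qedhere
\]
\end{proof}

\begin{remark}
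We have oriented each composition in \eqref{SU} in the order in which it is
written, so that rewriting the left factor in the ``first fundamental form'' of
\cite{SU} incurs a Koszul sign. This reading is forced. The rewriting transposes
only factors that belong to disjoint brackets, so suppressing the sign changes
nothing for $n\le4$. For $n=5$ it would change $\Delta T$ by $2F\otimes z$ with
$F=\{[0,2],[3,5]\}$ and $z\ne0$, and this is not a cycle.
\end{remark}

\section{Application: A Formula for $A_\infty$ Tensor Products}

Let $A$ and $B$ be $A_\infty$-algebras over a commutative ring, given by operad
maps $\zeta_A$ and $\zeta_B$ from $\mathcal A_\infty$ to their endomorphism
operads. Corollary \ref{operad} makes $A\otimes B$ an $A_\infty$-algebra; this
is the tensor product of \cite{SU}. By Proposition \ref{product}, its structure
map is
\[
\zeta_{A\otimes B}(T_{n+2})=(-1)^{\binom{n+1}2}\,
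\bigl[(\zeta_A\otimes\zeta_B)\,\pi\,\theta_1\cdots\theta_n
(T_{n+2}\otimes T_{n+2})\bigr]\circ\sigma,
\]
where $\sigma:(A\otimes B)^{\otimes(n+2)}\to A^{\otimes(n+2)}\otimes
B^{\otimes(n+2)}$ is the unshuffle. For $A_\infty$-coalgebras one composes with
$\sigma^{-1}$ on the other side.

\end{document}
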